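\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{The limit sets of subgroups of products of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

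\begin{document}
\begin{abstract}
We decompose the Furstenberg limit set of an arbitrary Zariski dense subgroup of a product of simple Lie groups into indecomposable factors. For finitely generated subgroups of $\PSL(2,\R)^r$ this determines its topological type and its Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=G_1\times\dots\times G_r$ be a product of connected noncompact simple Lie groups with trivial centre. A Zariski dense subgroup $\Gamma$ of $G$ has a limit set $F_\Gamma$ in the Furstenberg boundary $\FF=\FF_1\times\dots\times\FF_r$. It is natural to ask how $F_\Gamma$ is built from the limit sets $F_i\subset\FF_i$ of the projections $p_i(\Gamma)$.

Geninska \cite[Theorem A]{Ge15} answered this for finitely generated subgroups of irreducible arithmetic lattices in $\PSL(2,\R)^r$, $r\ge2$. If no projection is discrete, then $F_\Gamma=\FF$. If $p_j(\Gamma)$ is discrete and $m$ projections are not, then $F_\Gamma$ is homeomorphic to $F_j\times(\partial\bbH^2)^m$. Her proof uses Galois conjugates of traces and irrational rotations of the circle. The other well understood case is that of faithful convex cocompact projections to rank one groups, where Kim, Minsky and Oh \cite{KMO} computed the Hausdorff dimension of $F_\Gamma$.

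In this paper we treat every $G$ and every Zariski dense $\Gamma$. The group need not lie in a lattice, be finitely generated, or be discrete.

Section 2 collects the background on flag manifolds and limit sets. In Section 3 we prove the main result, which combines Propositions \ref{P:blocks}, \ref{P:discrete} and \ref{P:rank}. For $I\subset\{1,\dots,r\}$ let $F_I$ be the limit set of the projection $p_I(\Gamma)$ to $\prod_{i\in I}G_i$. We call $i$ and $j$ \emph{linked} if $i=j$ or $F_{\{i,j\}}\ne F_i\times F_j$.

\begin{thmA}
Let $\Gamma$ be a Zariski dense subgroup of $G$. Being linked is an equivalence relation, and if $B_1,\dots,B_k$ are its classes, then
$$F_\Gamma=F_{B_1}\times\dots\times F_{B_k}.$$
Every class $B$ with at least two elements has the following properties.
\begin{itemize}
\item[(i)] There are proper parabolic subgroups $Q_i<G_i$, $i\in B$, such that the image of $F_B$ in $\prod_{i\in B}G_i/Q_i$ contains a dense $\Gamma$-invariant set which, for every $i\in B$, projects homeomorphically onto a dense $G_\delta$ subset of the image of $F_i$ in $G_i/Q_i$.
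\item[(ii)] The maps $p_i|_\Gamma$, $i\in B$, have discrete images and the same kernel.
\item[(iii)] If $i\in B$ and $G_i$ has real rank at least two, then $F_i\neq\FF_i$.
\end{itemize}
\end{thmA}

Thus every nondiscrete projection contributes the whole of $\FF_i$ as a direct factor of $F_\Gamma$. In higher rank, so does every projection with full limit set, even a discrete one. In particular, if $G$ has no rank one factor, then $\Gamma$ acts minimally on $\FF$ as soon as it acts minimally on each $\FF_i$. If all factors have rank one, then $G_i/Q_i=\FF_i$, and (i) says that $F_B$ is the closure of the graph of equivariant homeomorphisms between dense $G_\delta$ subsets of the $F_i$.

In Section 4 we return to $\PSL(2,\R)^r$. Propositions \ref{P:top} and \ref{P:dim} give the following description.

\begin{thmB}
Let $\Gamma$ be a finitely generated Zariski dense subgroup of $\PSL(2,\R)^r$ with $m$ nondiscrete projections. Sort the indices of the discrete projections into classes $C_1,\dots,C_k$ according to the kernel of $p_j|_\Gamma$, and let $\delta_j$ be the critical exponent of $p_j(\Gamma)$.
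\begin{itemize}
\item[(i)] There are Fuchsian groups $\Lambda_1,\dots,\Lambda_k$, with $\Lambda_l\cong p_j(\Gamma)$ for $j\in C_l$, such that $F_\Gamma$ is equivariantly homeomorphic to
$$\Lim_{\Lambda_1}\times\dots\times\Lim_{\Lambda_k}\times(\partial\bbH^2)^m .$$
Hence $F_\Gamma$ is a torus, a Cantor set, or a product of the two.
\item[(ii)] The Hausdorff and box dimensions of $F_\Gamma$ are both equal to
$$m+\sum_{l=1}^k\max_{j\in C_l}\delta_j .$$
\end{itemize}
\end{thmB}

Here $\Lim_\Lambda$ is the limit set of the Fuchsian group $\Lambda$. For subgroups of irreducible lattices, (i) reduces to Geninska's theorem. The case of (ii) with $m=0$, $k=1$ and no parabolic elements is due to \cite{KMO}.

We end by showing that Geninska's theorem is false without finite generation, so that the $G_\delta$ subsets in Theorem A cannot be obtained from discreteness alone. Every irreducible lattice in $\PSL(2,\R)^r$ has a Zariski dense subgroup whose projections are all discrete and whose limit set is the entire geometric boundary (Proposition \ref{P:example}).

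\section{Background}

We identify $G$ with its adjoint group and use the real Zariski topology on $G$ and on its flag manifolds. These spaces are irreducible. Topological terms without the word ``Zariski'' refer to the usual topology.

\subsection{Relative positions of flags}
The facts in this subsection are standard; see \cite[\S3]{BT} and \cite{Ti}.

Let $P=MAN$ be a minimal parabolic subgroup, so that $\FF=G/P$. Let $W$ be the restricted Weyl group and $S$ its set of simple reflections. The \emph{components} of a subset of $S$ are its connected components in the Coxeter diagram. The components $S_1,\dots,S_r$ of $S$ correspond to the factors, and $|S_i|$ is the real rank of $G_i$.

For $J\subset S$ we write $W_J$ for the subgroup generated by $J$, $w_J$ for its longest element, and $P_J=PW_JP$. We put $w_0=w_S$ and $J'=w_0Jw_0$. The involution $s\mapsto s'=w_0sw_0$ preserves each $S_i$. The \emph{support} $\supp w$ is the smallest $J$ with $w\in W_J$.

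The \emph{relative position} $\pos(gP,hP)$ is the element $w\in W$ with $g^{-1}h\in PwP$. The Zariski closure of the cell
$$C_w(x)=\{z\in\FF\mid \pos(x,z)=w\}$$
is the union of the $C_u(x)$ with $u\le w$ in the Bruhat order. The \emph{residue} $R_J(x)=\{z\mid\pos(x,z)\in W_J\}$ is the fibre of $\FF\to G/P_J$ through $x$. It is the Zariski closure of $C_{w_J}(x)$.

Two flags $x,y$ are \emph{opposite} if $\pos(x,y)=w_0$, which is a Zariski open condition. Then $(x,y)=(gP,gw_0P)$ for some $g\in G$, and we put
$$c_w(x,y)=gwP\qquad(w\in W).$$
The map $c_w$ is well defined, algebraic and $G$-equivariant. It satisfies $c_w(y,x)=c_{w_0w}(x,y)$, and $c_w(x,\cdot)$ maps $C_{w_0}(x)$ onto $C_w(x)$.

The \emph{Demazure product} is the associative product $*$ on $W$ for which $u*s$ is the longer of $u$ and $us$ when $s\in S$. We use the following properties.
\begin{itemize}
\item[(D1)] $PuPvP$ is a union of double cosets $PwP$ with $w\le u*v$, and $w=u*v$ occurs.
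\item[(D2)] $u*w_K$ and $w_K*u$ are the longest elements of $uW_K$ and $W_Ku$.
\item[(D3)] $\supp(u*v)=\supp u\cup\supp v$, and every sufficiently high $*$-power of $w$ equals $w_{\supp w}$.
\end{itemize}

\subsection{The limit set of a Zariski dense group}
An element $\gamma\in G$ is \emph{loxodromic} if $\gamma=gmag^{-1}$ with $m\in M$ and $a$ in the open positive chamber of $A$. Its attractive and repulsive flags are $\gamma^+=gP$ and $\gamma^-=gw_0P$. Since $C_w(P)=NwP/P$ and conjugation by $(ma)^{-1}$ contracts $N$, we have
\begin{equation}\label{E:corner}
\lim_{n\to\infty}\gamma^{-n}z=c_w(\gamma^+,\gamma^-)\qquad\text{for all } z\in C_w(\gamma^+).
\end{equation}

\begin{theorem}[Benoist {\cite[\S3.6]{Be}}]\label{T:Benoist}
Let $\Gamma$ be a Zariski dense subgroup of $G$. There is a smallest nonempty closed $\Gamma$-invariant subset $F_\Gamma$ of $\FF$. The pairs $(\gamma^+,\gamma^-)$ with $\gamma\in\Gamma$ loxodromic form a dense subset of $F_\Gamma\times F_\Gamma$.
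\end{theorem}

We call $F_\Gamma$ the \emph{(Furstenberg) limit set}. In the setting of \cite{Ge15} it is the set of the same name there, by \cite[Theorem 2.1]{Ge15}. By minimality, $F_I$ is the projection of $F_\Gamma$ to $\prod_{i\in I}\FF_i$.

\begin{lemma}\label{L:dense}
Every nonempty open subset of $F_\Gamma$ is Zariski dense in $\FF$. Hence the opposite pairs are dense in $F_\Gamma\times F_\Gamma$, and for every $x\in\FF$ the flags $c_w(x,y)$, with $y\in F_\Gamma$ opposite to $x$, are Zariski dense in $C_w(x)$.
\end{lemma}
\begin{proof}
The Zariski closure of $F_\Gamma$ is $G$-invariant, so it is $\FF$. Finitely many $\Gamma$-translates of the open subset cover $F_\Gamma$, and $\FF$ is irreducible.
\end{proof}

The Lie algebra of the closure of $\Gamma$ is normalized by $\Gamma$, so it is an ideal. Therefore \emph{the closure of a nondiscrete Zariski dense subgroup contains a simple factor}. In particular $F_i=\FF_i$ if $p_i(\Gamma)$ is not discrete.

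\subsection{Fuchsian groups}
We use the disc model of $\bbH^2$, with centre $o$ and hyperbolic distance $d$. Let $\Lambda$ be a finitely generated nonelementary Fuchsian group. It is word hyperbolic and acts minimally on its Gromov boundary $\partial\Lambda$. Its limit set $\Lim_\Lambda$ is the circle if $\Lambda$ is a lattice, and a Cantor set otherwise. The series $\sum_{\gamma\in\Lambda}e^{-t\,d(o,\gamma o)}$ converges for $t$ larger than the critical exponent. By the theorem of Patterson and Sullivan \cite{Su}, this exponent is the Hausdorff dimension of $\Lim_\Lambda$.

\begin{theorem}[Floyd \cite{Fl}]\label{T:Floyd}
For any word length on $\Lambda$ there is $c$ such that $d(o,\gamma o)\ge2\log|\gamma|-c$ for $\gamma\neq1$. The map $\gamma\mapsto\gamma o$ extends continuously to an equivariant surjection $\partial\Lambda\to\Lim_\Lambda$. Two distinct points have the same image if and only if they are the two fixed points in $\partial\Lambda$ of a parabolic element.
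\end{theorem}

\section{The limit set of arbitrary Zariski dense subgroups}

In this section $\Gamma$ is a Zariski dense subgroup of $G$ and $F=F_\Gamma$. We prove Theorem A by studying the finite sets
\begin{align*}
\Omega&=\{w\in W\mid c_w(x,y)\in F\text{ for all opposite }x,y\in F\},\\
\JJ&=\{J\subset S\mid w_J\in\Omega\}.
\end{align*}
Clearly $\emptyset,S\in\JJ$. Exchanging $x$ and $y$ shows that $w_0\Omega=\Omega$.

\begin{lemma}\label{L:generic}
There is $x_0\in F$ such that $\Omega=\{\pos(x_0,z)\mid z\in F\}$.
\end{lemma}
\begin{proof}
We first check that $\Gamma$ is topologically transitive on $F\times F$. Let $O_1,\dots,O_4$ be nonempty open subsets of $F$. Choose a loxodromic $\gamma\in\Gamma$ with $\gamma^-\in O_2$ and $\gamma^+\in O_3$. Choose $x\in O_1$ opposite to $\gamma^-$ and $y\in O_4$ opposite to $\gamma^+$. For large $n$ the pair $(x,\gamma^{-n}y)$ lies in $O_1\times O_2$, and its image under $\gamma^n$ lies in $O_3\times O_4$.

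For $w\notin\Omega$, the opposite pairs $(x,y)\in F\times F$ with $c_w(x,y)\notin F$ form a nonempty open invariant set, which is therefore dense. By Theorem \ref{T:Benoist} there is a loxodromic $\gamma\in\Gamma$ such that $(\gamma^+,\gamma^-)$ lies in all of these finitely many sets. Put $x_0=\gamma^+$. If $z\in F$ and $w=\pos(x_0,z)$, then $c_w(\gamma^+,\gamma^-)\in F$ by \eqref{E:corner}, so $w\in\Omega$. Conversely, each $w\in\Omega$ is the position of $c_w(\gamma^+,\gamma^-)\in F$.
\end{proof}

\begin{lemma}\label{L:monoid}
The set $\Omega$ is closed under the Demazure product. Hence $\supp w\in\JJ$ for all $w\in\Omega$, and $\JJ$ is closed under unions.
\end{lemma}
\begin{proof}
Let $u,v\in\Omega$ and choose $z\in F$ with $\pos(x_0,z)=u$. By (D1), the flags of $C_v(z)$ in position $u*v$ relative to $x_0$ form a nonempty Zariski open subset of $C_v(z)$. Since $v\in\Omega$, Lemma \ref{L:dense} shows that this subset meets $F$. So $u*v\in\Omega$ by Lemma \ref{L:generic}. The rest follows from (D3).
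\end{proof}

For $J,T\subset S$ let $J\ominus T$ be the union of those components of $J$ that are not contained in $T$. Then $J\ominus(J\ominus T)$ is the union of those that are.

\begin{lemma}\label{L:components}
If $J,K\in\JJ$, then $J\ominus K$ and $J\ominus K'$ belong to $\JJ$.
\end{lemma}
\begin{proof}
Multiplication by $w_0$ reverses the order of lengths. The shortest element of $w_JW_K$ is $w_Jw_{J\cap K}$, and that of $W_{K'}w_J$ is $w_{J\cap K'}w_J$. So (D2) gives
$$(w_0w_J)*w_K=w_0\,w_Jw_{J\cap K},\qquad w_K*(w_0w_J)=w_0\,w_{J\cap K'}w_J .$$
Hence $w_Jw_{J\cap K}$ and $w_{J\cap K'}w_J$ lie in $\Omega$.

It remains to see that their supports are $J\ominus K$ and $J\ominus K'$. This can be checked in each component $C$ of $J$. If $T=C$, then $w_Cw_T=1$. If $T\subsetneq C$, then $w_Cw_T$ sends the highest root of $C$ to a negative root. No element with support properly contained in $C$ does this, because the highest root involves every simple root of $C$. So $w_Cw_T$ and its inverse have support $C$.
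\end{proof}

\begin{proposition}\label{P:blocks}
Being linked is an equivalence relation, $F$ is the product of the sets $F_B$ over its classes $B$, and each class satisfies (i) of Theorem A.
\end{proposition}
\begin{proof}
We say that $I\subset\{1,\dots,r\}$ \emph{splits} if $F=F_I\times F_{I^c}$. Let $S_I=\bigcup_{i\in I}S_i$. The flag $c_{w_{S_I}}(x,y)$ has the coordinates of $y$ in $I$ and those of $x$ outside $I$. Opposite pairs are dense in $F\times F$, so $I$ splits if and only if $S_I\in\JJ$.

The splitting sets are thus closed under unions and complements. The minimal nonempty ones form a partition, and $F$ is the product of the corresponding sets $F_B$. Indices in different parts are not linked. It remains to study a single part $B$. After replacing $\Gamma$ by $p_B(\Gamma)$, we may assume that only $\emptyset$ and $\{1,\dots,r\}$ split.

Let $J$ be a maximal element of $\JJ\setminus\{S\}$. The set $S\ominus J$ is a nonempty union of some $S_i$, and it lies in $\JJ$ by Lemma \ref{L:components}. So it equals $S$, which means that $J$ contains no $S_i$. Therefore $P_J=\prod Q_i$ with every $Q_i$ proper. Let $\bar F$ and $\bar F_i$ be the images of $F$ in $G/P_J$ and $G_i/Q_i$, and let $q_i:\bar F\to\bar F_i$ be the projection. Put
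$$Y=\{y\in\bar F\mid q_i^{-1}(q_i(y))=\{y\}\text{ for all }i\}.$$

We claim that the image of $x_0$ lies in $Y$. Suppose that $z\in F$ and $x_0$ have the same image in $G_i/Q_i$. The set $K=J\cup\supp\pos(x_0,z)$ lies in $\JJ$ by Lemmas \ref{L:generic} and \ref{L:monoid}, and $K\cap S_i=J\cap S_i\ne S_i$. By maximality $K=J$. So $z$ and $x_0$ have the same image in $G/P_J$, as claimed.

The set $Y$ is invariant and nonempty, hence dense in $\bar F$. It is a $G_\delta$ set, because the diameter of the fibres of $q_i$ is upper semicontinuous. Put $Y_i=q_i(Y)$. Since $q_i$ is a closed map and $Y=q_i^{-1}(Y_i)$, the bijection $q_i:Y\to Y_i$ is a homeomorphism. The set $Y_i$ is dense in $\bar F_i$, and its complement $q_i(\bar F\setminus Y)$ is $\sigma$-compact. This proves (i).

Finally let $i\ne j$. The set $\bar F_j$ is Zariski dense in $G_j/Q_j$ and hence infinite. If $F_{\{i,j\}}=F_i\times F_j$, then all fibres of $q_i$ would be infinite. So $i$ and $j$ are linked.
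\end{proof}

\begin{proposition}\label{P:discrete}
If $i\ne j$ are linked, then $p_i|_\Gamma$ and $p_j|_\Gamma$ have discrete images and the same kernel.
\end{proposition}
\begin{proof}
We keep the notation of the previous proof. Let $\gamma_n\in\Gamma$ satisfy $p_i(\gamma_n)\to1$. We show that $p_j(\gamma_n)\to1$. There is an equivariant homeomorphism $Y_i\to Y_j$, so $p_j(\gamma_n)y\to y$ for every $y\in Y_j$.

The set $Y_j$ is Zariski dense in $G_j/Q_j$, on which $G_j$ acts faithfully. As the Zariski topology is Noetherian, some finite tuple of points of $Y_j$ has trivial stabilizer in $G_j$. Orbits of real algebraic actions are locally closed, so the orbit map of this tuple is a homeomorphism onto its image \cite[Theorems 3.1.3 and 2.1.14]{Zi}. Hence $p_j(\gamma_n)\to1$.

Constant sequences give $\ker p_i|_\Gamma\subset\ker p_j|_\Gamma$. If $p_i(\Gamma)$ were not discrete, then by the above $p_{\{i,j\}}(\Gamma)$ would not be discrete, and its closure would contain $G_i$ or $G_j$. This factor would preserve $F_{\{i,j\}}$, so that $F_{\{i,j\}}=F_i\times F_j$, a contradiction. We conclude by exchanging $i$ and $j$.
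\end{proof}

The next proof uses the projections between opposite residues of a spherical building \cite{Ti} and the classical idea of composing them to obtain a group of projectivities.

\begin{proposition}\label{P:rank}
If $G_1$ has real rank at least two and $F_1=\FF_1$, then $F=\FF_1\times F_{\{2,\dots,r\}}$. In particular the index $1$ is linked to no other.
\end{proposition}
\begin{proof}
Fix $s\in S_1$. We will find $x\in F$ with $R_{\{s\}}(x)\subset F$. The set of such $x$ is closed and invariant, so it is then all of $F$. This suffices, because two flags that differ only in the first coordinate are joined by a chain of residues of types $\{s\}$, $s\in S_1$.

\textbf{Step 1.} \emph{There is $J\subset S$ with $J\cap S_1=\{s\}$ and $J,J'\in\JJ$.}

Since $F_1=\FF_1$, there is $z\in F$ such that the first component of $\pos(x_0,z)$ is $s$. The support of this position is a member of $\JJ$ that meets $S_1$ in $\{s\}$. Let $J$ be a minimal such member. In the same way let $K\in\JJ$ be minimal with $K\cap S_1=\{s'\}$.

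By Lemma \ref{L:components}, applied twice, the union of the components of $J$ contained in $K'$ belongs to $\JJ$. One of these components is $\{s\}$. So $J\subset K'$ by minimality. Symmetrically $K\subset J'$, and thus $K=J'$.

\textbf{Step 2.} \emph{Projections between opposite residues preserve $F$.}

After conjugating $\Gamma$, we may assume that $x=P$ and $y=w_0P$ lie in $F$. Write $P_J=LU^+$ and $w_0P_{J'}w_0^{-1}=LU^-$, where $L$ is the common Levi subgroup and $U^\pm$ are the unipotent radicals. Put
$$R^+=R_J(x)=Lx,\qquad R^-=R_{J'}(y)=Ly,\qquad x^-=w_Jy=c_{w_{J'}}(y,x).$$
The group $U^\pm$ fixes $R^\pm$ pointwise. The points $x$ and $x^-$ have the same stabilizer $L\cap P$ in $L$. So $\sigma(mx)=mx^-$ defines an $L$-equivariant bijection $\sigma:R^+\to R^-$, and $\sigma^{-1}(y)=w_Jx=c_{w_J}(x,y)$.

By the Bruhat decomposition of $L$, the opposite pairs $(z^+,z^-)\in R^+\times R^-$ are exactly the $L$-translates of $(x,y)$. Hence they all satisfy
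\begin{equation}\label{E:sigma}
\sigma(z^+)=c_{w_{J'}}(z^-,z^+),\qquad\sigma^{-1}(z^-)=c_{w_J}(z^+,z^-).
\end{equation}

Call $g\in G$ \emph{admissible} if both $gR^+$ and $gR^-$ meet $F$. In that case $F\cap gR^\pm$ is Zariski dense in $gR^\pm$, by Lemma \ref{L:dense} and because $J,J'\in\JJ$. So every flag in one of these two residues is opposite to a flag of $F$ in the other. Using \eqref{E:sigma} and $J,J'\in\JJ$ again, we obtain
\begin{equation}\label{E:proj}
gmx\in F\iff gmx^-\in F\qquad(g\text{ admissible},\ m\in L).
\end{equation}

\textbf{Step 3.} \emph{We construct elements of the stabilizer $H$ of $F\cap R^+$ in $L$.}

On a Zariski open neighbourhood $Z$ of $(1,1)$ in $U^+\times U^-$ we can write
$$u^{-1}v=v_1\,\lambda(u,v)\,u_1,\qquad v_1\in U^-,\ \lambda(u,v)\in L,\ u_1\in U^+,$$
and the map $\lambda:Z\to L$ is algebraic. Let $Z_F$ be the set of $(u,v)\in Z$ such that $uR^-$ and $vR^+$ meet $F$.

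Every neighbourhood of $(1,1)$ in $Z_F$ is Zariski dense in $Z$. Indeed, $U^-R^+$ is a Zariski open neighbourhood of $x$ in $\FF$, and $vz\mapsto v$ is an algebraic map from it onto $U^-$. By Lemma \ref{L:dense} it sends each small neighbourhood of $x$ in $F$ to a Zariski dense set. The same applies to $U^+R^-$ and $y$.

Let $(u,v)\in Z_F$ and $l=\lambda(u,v)$. We have $uv_1R^+=vR^+$ and $uv_1R^-=uR^-$, so the four elements $1$, $v$, $uv_1$, $u$ are admissible. Applying \eqref{E:proj} to them in turn gives, for $m\in L$,
\begin{align*}
mx\in F&\iff mx^-=vmx^-\in F\\
&\iff vmx=uv_1lmx\in F\\
&\iff uv_1lmx^-=ulmx^-\in F\\
&\iff ulmx=lmx\in F .
\end{align*}
Thus $\lambda(Z_F)\subset H$.

\textbf{Step 4.} \emph{The orbit $Hx$ contains $R_{\{s\}}(x)$.}

The group $H$ is closed. Let $\fh\subset\fl$ be the Lie algebras of $H$ and $L$, and let $\alpha$ be the simple root of $s$. As $\{s\}$ is a component of $J$, the root space $\fg_\alpha$ lies in a simple ideal $\fl_s$ of $\fl$ of real rank one. The corresponding connected group is transitive on $R_{\{s\}}(x)$. We must show that $\fl_s\subset\fh$.

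Since $G_1$ has rank at least two, it has a simple root $\beta\neq\alpha$ whose coroot $H_\beta$ satisfies $\alpha(H_\beta)\ne0$. The reflection of $\beta$ is not in $J$, so $\exp\fg_{\pm\beta}\subset U^\pm$. Take a homomorphism $\SL(2,\R)\to G$ associated with $\beta$. For $\tau=1+ab>0$ we have
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}1&0\\b/\tau&1\end{pmatrix}\begin{pmatrix}\tau&0\\0&1/\tau\end{pmatrix}\begin{pmatrix}1&a/\tau\\0&1\end{pmatrix}.$$
So $\lambda(Z)$ contains $\exp(\R H_\beta)$. Moreover $\lambda(Z)$ is invariant under conjugation by $L$.

The set $\lambda(Z_F)$ normalizes $\fh$, and by Zariski density so does $\lambda(Z)$. Hence $\fh$ is normalized by the ideal of $\fl$ spanned by $\Ad(L)H_\beta$. This ideal contains $[H_\beta,\fg_\alpha]=\fg_\alpha$ and therefore $\fl_s$. So $[\fl_s,\fh]\subset\fl_s\cap\fh$, and $\fl_s\cap\fh$ is an ideal of $\fl_s$.

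Suppose that $\fl_s\cap\fh=0$. Then the identity component $H^0$ centralizes $\fl_s$. As $H^0$ is open in $H$, the map $\lambda$ sends a neighbourhood of $(1,1)$ in $Z_F$ into $H^0$. This neighbourhood is Zariski dense, so all of $\lambda(Z)$ centralizes $\fl_s$. This contradicts $\alpha(H_\beta)\neq0$. Hence $\fl_s\subset\fh$, and $R_{\{s\}}(x)\subset Hx\subset F$.
\end{proof}

This completes the proof of Theorem A. The rank condition in (iii) is necessary. Two uniformizations of a closed surface that are not conjugate by an isometry give a Zariski dense subgroup of $\PSL(2,\R)^2$ for which $F_1$, $F_2$ and $F_\Gamma$ are all circles.

\begin{corollary}\label{C:split}
Let $I$ be the set of indices $i$ such that $p_i(\Gamma)$ is not discrete, or such that $G_i$ has rank at least two and $F_i=\FF_i$. Then
$$F_\Gamma=F_{I^c}\times\prod_{i\in I}\FF_i .$$
If at most one projection to a rank one factor is discrete, then $F_\Gamma=\FF$ if and only if $F_i=\FF_i$ for all $i$.
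\end{corollary}
\begin{proof}
Each $i\in I$ satisfies $F_i=\FF_i$ and forms a class by itself, by (ii) and (iii). In the second statement, if all $F_i=\FF_i$, then $|I^c|\le1$.
\end{proof}

\begin{rem}\label{R:diag}
Suppose only that every $p_i(\Gamma)$ is Zariski dense. By Goursat's lemma, the Lie algebra of the Zariski closure of $\Gamma$ is a product of simple algebras, each embedded diagonally by isomorphisms in some of the factors. The corresponding product of diagonal subgroups is its own normalizer in $G$. So it contains $\Gamma$ as a Zariski dense subgroup, and Theorems A and B apply inside it. This covers the nonelementary groups of \cite[Section 4]{Ge15}.
\end{rem}

Applying Theorem A to the graph of a representation, in the spirit of Kim and Oh \cite{KO}, gives a rigidity statement.

\begin{corollary}
Let $G_1$ have rank at least two, let $\Lambda<G_1$ be Zariski dense with limit set $\FF_1$, and let $\rho:\Lambda\to G_2$ have Zariski dense image. Then $\rho$ extends to an isomorphism $G_1\to G_2$, or $\Lambda$ acts minimally on $\FF_1\times F_{\rho(\Lambda)}$.
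\end{corollary}
\begin{proof}
If the graph of $\rho$ is Zariski dense in $G_1\times G_2$, use Proposition \ref{P:rank}. Otherwise it lies in the graph of an isomorphism, by Remark \ref{R:diag}.
\end{proof}

\begin{rem}
When a class $B$ contains factors of higher rank, Theorem A does not describe the fibres of $F_B\to\prod G_i/Q_i$. Already for simple $G$, the projection of a limit set to a partial flag manifold can have both one-point fibres and infinite fibres \cite[Theorem 7]{DDT}.
\end{rem}

\section{The limit set of finitely generated subgroups of $\PSL(2,\R)^r$}

Let $\Gamma$ be as in Theorem B. By Theorem A we have
\begin{equation}\label{E:product}
F_\Gamma=F_{C_1}\times\dots\times F_{C_k}\times(\partial\bbH^2)^m .
\end{equation}
Fix one of the classes $C$ and put $\Lambda=p_C(\Gamma)$. For $j\in C$, the map $p_j$ is an isomorphism from $\Lambda$ onto a finitely generated nonelementary Fuchsian group. Let $\pi_j:\partial\Lambda\to F_j$ be the map of Theorem \ref{T:Floyd}, and let $\pi=(\pi_j)_{j\in C}$. The image of $\pi$ is a minimal closed invariant set, so $F_C=\pi(\partial\Lambda)$.

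\begin{proposition}\label{P:top}
The set $F_C$ is equivariantly homeomorphic to the limit set of a Fuchsian group $\rho(\Lambda)\cong\Lambda$, where $\rho(\gamma)$ is parabolic if and only if $p_j(\gamma)$ is parabolic for all $j\in C$.
\end{proposition}
\begin{proof}
Fix $i\in C$ and consider the orbifold $p_i(\Lambda)\backslash\bbH^2$. Keep the cusps whose generators are parabolic under every $p_j$, $j\in C$. Open the other cusps into funnels, by making their lengths positive in Fenchel--Nielsen coordinates. The new holonomy $\rho$ is discrete and faithful and has the required parabolic elements.

Two elements of infinite order with the same fixed points in $\partial\Lambda$ have a common nontrivial power. So Theorem \ref{T:Floyd} shows that $\pi$ and the map $\partial\Lambda\to\Lim_{\rho(\Lambda)}$ have the same fibres. Both are quotient maps, and the claim follows.
\end{proof}

With \eqref{E:product} this proves Theorem B(i). In an irreducible lattice with $r\geq 2$ the projections are injective, and an element with one parabolic component has only parabolic components \cite[Lemma 2.2]{Ge15}. So for its subgroups $k\le1$ and we can take $\rho=p_i$, which gives Geninska's theorem.

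In \cite{KMO} the upper bound for the dimension comes from a covering by shadows, which uses convex cocompactness. In our case an element may be parabolic in one factor and hyperbolic in another. We also need the box dimension in order to handle the product \eqref{E:product}. We therefore cut a Cayley tree into pieces instead.

\begin{proposition}\label{P:dim}
The Hausdorff and box dimensions of $F_C$ are equal to $\delta=\max_{j\in C}\delta_j$.
\end{proposition}
\begin{proof}
The projections $F_C\to F_j$ are Lipschitz and onto, so the Hausdorff dimension is at least $\delta$. We must bound the upper box dimension by $\delta$. Passing to a subgroup of finite index changes neither $\pi$ nor $\delta$, so we assume that $\Lambda$ is torsion free.

\textbf{Case of a closed surface group.} Here $\delta=1$ and the $\pi_j$ are homeomorphisms of circles. So $F_C$ is a closed curve with monotone coordinates. It is rectifiable and has box dimension $1$.

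\textbf{Case of a free group.} Let $T$ be a Cayley tree of $\Lambda$, rooted at $1$. A path is \emph{descending} if it moves away from the root. Let $f(\gamma)=(p_j(\gamma)o)_{j\in C}$. We give the product of closed discs the maximum of the Euclidean metrics, and we let $a(e)$ be the distance between the images under $f$ of the ends of an edge $e$. If $\gamma$ is the end farther from the root, then
$$a(e)\le c_1\max_j \exp\big(-d(o,p_j(\gamma)o)\big).$$
Therefore $a(e)\le c_2|\gamma|^{-2}$ by Theorem \ref{T:Floyd}, and $\sum_e a(e)^{\delta+\eta}<\infty$ for every $\eta>0$.

Fix $\eta>0$ and let $0<\eps<1$. Define the \emph{weight} of $e$ to be $\min(a(e),\eps)$ if $a(e)\ge\eps^2$, and $0$ otherwise. Only finitely many edges have positive weight. Since $\delta\le1$, for $a(e)\geq\eps^2$ we have
$$\min(a(e),\eps)\le\eps^{1-\delta}a(e)^\delta\le\eps^{1-\delta-2\eta}a(e)^{\delta+\eta}.$$
So the total weight is at most $c_3\eps^{1-\delta-2\eta}$, with $c_3$ independent of $\eps$.

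Among the edges that begin a descending path of weight at least $\eps$, choose one farthest from the root. Delete it and set aside the subtree below it. Repeat this in the remaining tree as long as possible. Each step removes weight at least $\eps$. So we cut $T$ into at most $1+c_3\eps^{-\delta-2\eta}$ subtrees, and in each of them all descending paths have weight less than $\eps$.

On such a path, the edges with $a(e)\ge\eps^2$ have weight $a(e)$. The path has at most one edge at each distance from the root. So the sum of all $a(e)$ along it is at most
$$\eps+\sum_{n\ge1}\min(\eps^2,c_2n^{-2})\le c_4\eps .$$
Hence the vertices of each subtree are mapped by $f$ to a set of diameter at most $2c_4\eps$. Every ray in $T$ eventually stays in one subtree, so the closures of these sets cover $\pi(\partial\Lambda)=F_C$. Thus the upper box dimension is at most $\delta+2\eta$, and $\eta$ was arbitrary.
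\end{proof}

Hausdorff dimension is superadditive and upper box dimension is subadditive under products. So \eqref{E:product} and Proposition \ref{P:dim} prove Theorem B(ii).

We finish with an example which shows that finite generation is needed in Theorem B and in \cite[Theorem A]{Ge15}. It follows the inductive scheme of Dey and Hurtado \cite{DH}, who found infinite index subgroups of lattices with full Furstenberg limit set. The point here is to keep all projections discrete.

Recall from \cite[Section 2]{Ge15} that the regular part of the geometric boundary of $(\bbH^2)^r$ is the product of $(\partial\bbH^2)^r$ and an open simplex of directions. An element $g=(g_1,\dots,g_r)$ is hyperbolic if all $g_i$ are. Its attractive point is then $\big(g^+,(\ell(g_1):\dots:\ell(g_r))\big)$, where $\ell$ is the translation length. A lattice acts minimally on $(\partial\bbH^2)^r$, and the attractive points of its hyperbolic elements are dense in the geometric boundary \cite[Theorem 4.10]{Li}.

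\begin{proposition}\label{P:example}
Every irreducible lattice $\Delta$ in $\PSL(2,\R)^r$, $r\ge2$, contains a Zariski dense free subgroup $\Gamma$ such that all $p_i|_\Gamma$ are injective with discrete image, and the limit set of $\Gamma$ in the geometric boundary is the whole boundary. In particular $F_\Gamma=(\partial\bbH^2)^r$.
\end{proposition}
\begin{proof}
Let $O_1,O_2,\dots$ be a basis of nonempty open sets of the geometric boundary. We construct groups $\Gamma_n<\Delta$, freely generated by hyperbolic elements $b_1,\dots,b_n$, such that the attractive point of $b_n$ lies in $O_n$ and, for all $i$,
\begin{itemize}
\item[(a)] $d(o,p_i(\gamma)o)\ge1$ for all $\gamma\in\Gamma_n\setminus\{1\}$;
\item[(b)] the limit set of $p_i(\Gamma_n)$ is not the whole circle.
\end{itemize}

Start with $\Gamma_0=\{1\}$, and suppose that $\Gamma_n$ is given. The complement $D_i$ of the limit set of $p_i(\Gamma_n)$ is open and dense in the circle, and $\Gamma_n$ acts freely and properly discontinuously on $\bbH^2\cup D_i$. Choose a hyperbolic $g\in\Delta$ with attractive point in $O_{n+1}$ and with $g_i^+\in D_i$ for all $i$. By minimality, choose $h\in\Delta$ such that, for all $i$, the point $h_i^{-1}g_i^-$ lies in $D_i\setminus p_i(\Gamma_n)g_i^+$.

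In the closed disc take half-plane neighbourhoods $V_i^+$ of $g_i^+$ and $V_i^-$ of $h_i^{-1}g_i^-$. We take them so small that all their $\Gamma_n$-translates are pairwise disjoint, and miss both the ball of radius $1$ about $o$ and a neighbourhood of some point of $D_i$.

Put $b=g^Nh$. For large $N$, the element $p_i(b)$ maps the complement of $V_i^-$ into $V_i^+$, so its inverse maps the complement of $V_i^+$ into $V_i^-$. Since $h_ig_i^+\ne g_i^-$, it is hyperbolic with translation length $N\ell(g_i)+O(1)$, and its attractive point tends to $g_i^+$. So we can fix $N$ such that, in addition, the attractive point of $b_{n+1}=b$ lies in $O_{n+1}$.

By induction on the number of letters $b^{\pm1}$, every reduced word of $\Gamma_n*\langle b\rangle$ that contains such a letter sends $o$ into a $\Gamma_n$-translate of $V_i^+$ or $V_i^-$, in each factor. Hence $\Gamma_{n+1}=\langle\Gamma_n,b\rangle$ is this free product and satisfies (a) and (b).

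The union $\Gamma$ of the $\Gamma_n$ is free, and by (a) its projections are injective with discrete image. Its attractive points are dense in the geometric boundary. In particular every $p_i(\Gamma)$ is Zariski dense. If $\Gamma$ were not Zariski dense, then by Remark \ref{R:diag} two of its projections would have the same translation lengths, which contradicts the density of the attractive points.
\end{proof}

\end{document}
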